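\documentclass[11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\OF}{\mathcal O_F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fd}{\mathfrak d}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Tr}{Tr}

\title[Hilbert eigenform product identities]
{A Short Proof of the Classification of Full-Level
Hilbert Eigenform Product Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Gan, Qin and Zhou classified, over all totally real fields of degree
at least two, the full-level Hecke eigenforms that are a product of two
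Eisenstein eigenforms, or of an Eisenstein eigenform of weight at least two
and a cuspidal eigenform. Only $E_4=60E_2^2$ and $h_8=120E_2\cdot h_6$ over
$\Q(\sqrt5)$ occur. Their proof is computer-assisted. We give a short proof,
in the same generality, that needs no tables of fields and no discriminant
bound beyond Minkowski's. Two Eisenstein factors of equal weight are treated
by one inequality. In the other main cases the Rankin--Selberg method forces
a cuspidal space to be very small, and we show that it is larger by means of
an elliptic point of order three and two Rankin--Cohen brackets. We also
reprove their weight-one identity over $\Q(\sqrt3)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of the main theorems}

Which Hecke eigenforms factor into two Hecke eigenforms? Duke \cite{Duke} and
Ghate \cite{Ghate} answered this for $\SL_2(\mathbb Z)$.

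For Hilbert modular forms, Joshi--Zhang \cite{JZ} found two identities over
$\Q(\sqrt5)$ and proved a finiteness theorem for real quadratic fields, which
You--Zhang extended to each fixed degree (see \cite[\S1]{CGQZ}).
Hao--Qin--Zhou \cite{HQZ} and Li \cite{Li} settled the real quadratic fields
of narrow class number one. Chen--Gan--Qin--Zhou \cite{CGQZ} then proved the
three theorems below. The purpose of this paper is to prove them more simply.

Throughout, $F$ is any totally real field of degree $n\geq2$. Forms have full
level, positive parallel integral weight, and arbitrary compatible narrow
class characters. A normalized eigenform has coefficient one at the unit
ideal.

\begin{maintheorem}\label{thm:ee}
A product of two Eisenstein eigenforms of weights $k_1,k_2\geq1$ is an
eigenform if and only if $F=\Q(\sqrt5)$ and $k_1=k_2=2$. In that case the
normalized eigenforms satisfy $E_4=60E_2^2$.
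\end{maintheorem}

\begin{maintheorem}\label{thm:ec}
The product of an Eisenstein eigenform of weight $k\geq2$ and a cuspidal
eigenform of weight $\ell\geq1$ is an eigenform if and only if
$F=\Q(\sqrt5)$ and $(k,\ell)=(2,6)$. In that case $h_8=120E_2\cdot h_6$,
where $h_6$ and $h_8$ are the only normalized cuspidal eigenforms of their
weights.
\end{maintheorem}

The hypothesis $k\geq2$ cannot be dropped.

\begin{maintheorem}\label{thm:one}
Let $\varepsilon$ be the nontrivial narrow class character of
$F=\Q(\sqrt3)$. Then $\dim S_4(1)=2$ and $\dim S_5(\varepsilon)=1$. Both
normalized eigenforms $h_4\in S_4(1)$ satisfy
$h_5=12E_1(1,\varepsilon)\cdot h_4$, where $h_5$ is the normalized eigenform
spanning $S_5(\varepsilon)$.
\end{maintheorem}

The proof of Theorems~\ref{thm:ee} and~\ref{thm:ec} in \cite{CGQZ} bounds the
discriminant and eliminates the fields that remain. It uses Odlyzko's bounds,
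the Ramanujan conjecture, a computer examination of $772$ fields, dimension
calculations over particular cubic and quartic fields, and the classifications
in \cite{JZ,HQZ,Li}. None of these is used here. Beyond the basic theory of
Hilbert modular forms, these two theorems need only the three classical
results stated in Section~\ref{sec:inputs}. Two of them are also used in
\cite{CGQZ}, and the third concerns only $\Q(\sqrt5)$.

We keep one tool from the earlier work, and prove it in full: by the
Rankin--Selberg method, an identity forces a cuspidal space to have dimension
at most one. This idea of Duke and Ghate was developed for Hilbert modular
forms by Zhang--Zhou \cite{ZZ}, Li \cite{Li} and Chen--Gan--Qin--Zhou
\cite[Theorem~8.3]{CGQZ}. The simplification comes from contradicting it for
all fields at once. The equal-weight case of Theorem~\ref{thm:ee} produces a
cusp form of weight four over every field other than $\Q(\sqrt5)$, which
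disposes of distinct weights. In Theorem~\ref{thm:ec}, varying the Eisenstein
factor shows that the narrow class number $h^+(F)$ is at most two. An elliptic
point then settles $h^+(F)=1$, and Rankin--Cohen brackets exclude $h^+(F)=2$.
Table~\ref{tab:cases} lists the cases.

\begin{table}[ht]
\caption{Cases and methods. Here $C_\ell$ is a cuspidal eigenform.}
\label{tab:cases}
\small
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Range}&\textbf{Conclusion}&\textbf{Method}\\
\midrule
$E_k\times E_k$, $k\geq2$&Only $E_4=60E_2^2$&Minkowski's bound\\
$E_k\times E_\ell$, $k>\ell\geq2$&No identity&A cusp form of weight four\\
$E_1\times E_k$, $k\geq1$&No identity&Constant terms\\
$E_k\times C_\ell$, $k\geq2$, $h^+(F)=1$&Only $h_8=120E_2\cdot h_6$
 &An elliptic point\\
$E_k\times C_\ell$, $k\geq2$, $h^+(F)>1$&No identity&Twists and brackets\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:prelim} collects the background.
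Sections~\ref{sec:equal}--\ref{sec:other} prove Theorem~\ref{thm:ee},
Section~\ref{sec:ec} proves Theorem~\ref{thm:ec}, and Section~\ref{sec:one}
proves Theorem~\ref{thm:one}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Characters and arithmetic notation}

Let $\fd$ and $D$ be the different and discriminant of $F$, and put
\[
Q=N((2))=2^n.
\]
By a character we mean a narrow class character, also viewed as an idele class
character. It has \emph{parity} $k$ if
$\chi((a))=\operatorname{sgn}N(a)^k$ for all $a\in F^\times$, and is then
called totally even or totally odd according to $k$. The totally even
characters are those of the ordinary class group. If a totally odd character
exists, taking $a=-1$ shows that $n$ is even.

By Minkowski's theorem, each ordinary ideal class contains an integral ideal
of norm at most $n!\,n^{-n}\sqrt D$. In particular,
\begin{equation}\label{eq:minkowski}
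\sqrt D\geq n^n/n!.
\end{equation}

\subsection{Hilbert modular forms and Eisenstein series}

For the facts in this subsection see \cite[\S\S2--3]{Shimura},
\cite[\S2]{DDP}, \cite{Garrett} and \cite[Proposition~1.5]{Wiles}.
For each narrow class $C$ choose an ideal $t_C\in C^{-1}$, with $t_1=\OF$.
A form $f\in M_k$ is a tuple of classical Hilbert modular forms $f_C$ on
$\mathfrak H^n$, for the groups $\Gamma_0(t_C\fd,\OF)$, and
\[
N(t_C)^{-k/2}f_C(z)=c_C(0,f)+
\sum_{0\ll\mu\in t_C}c(\mu t_C^{-1},f)\,e^{2\pi i\Tr(\mu z)}.
\]
We call $C=1$ the principal component. The space $M_k$ is the direct sum of
the subspaces $M_k(\omega)$ with central character $\omega$ of parity $k$, and
likewise for the cuspidal space $S_k$. Forms are multiplied componentwise, and
their central characters multiply. The twist of $f\in M_k(\omega)$ by a
character $\xi$ is
\[
f\otimes\xi=(\xi(C)f_C)_C\in M_k(\omega\xi^2).
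\]
Twisting preserves cusp forms and eigenforms, and
$(f\otimes\xi)h=(fh)\otimes\xi$.

Each $S_k(\omega)$ has a basis of eigenforms. Two nonproportional eigenforms
in $M_k(\omega)$, at least one of them cuspidal, are orthogonal for the
Petersson pairing. An eigenform has $c(\OF,f)\neq0$, so its principal
component is nonzero. Hence a product of eigenforms is never zero.

For $k\geq1$ and $\phi\psi$ of parity $k$, the normalized Eisenstein
eigenforms are $E_k(\phi,\psi)=E_k(1,\chi)\otimes\phi$, where
$\chi=\phi^{-1}\psi$, $E_k(1,\chi)\in M_k(\chi)$, and
\begin{equation}\label{eq:eisenstein}
\begin{aligned}
c(\fm,E_k(1,\chi))&=\sum_{\fr\mid\fm}\chi(\fr)N(\fr)^{k-1},\\
2^nc_C(0,E_k(1,\chi))&=
\begin{cases}
L(1-k,\chi),&k\geq2,\\
L(0,\chi)+\chi(C)L(0,\chi^{-1}),&k=1.
\end{cases}
\end{aligned}
\end{equation}
All these $L$-values are nonzero. By twisting, \emph{we may assume $\phi=1$
for every Eisenstein factor in Theorems~\ref{thm:ee} and~\ref{thm:ec}}.

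Let $k\geq2$. The $E_k(\phi,\psi)$ with $\phi\psi=\omega$ form a basis of a
complement to $S_k(\omega)$ in $M_k(\omega)$, and every noncuspidal eigenform
in $M_k(\omega)$ is a multiple of one of them. As a function of $C$, the
constant term of $E_k(\phi,\psi)$ is a nonzero multiple of $\phi$. We write
\[
e_k(\chi)=\alpha_k(\chi)E_k(1,\chi),\qquad
\alpha_k(\chi)=2^n/L(1-k,\chi),
\]
so that $e_k(\chi)$ has constant term one on every component. Hecke's
functional equation reads
\begin{equation}\label{eq:functional}
\alpha_k(\chi)^{-1}=\chi(\fd)\,D^{k-1/2}
\Bigl(\frac{\Gamma(k)}{(2\pi i)^k}\Bigr)^nL(k,\chi^{-1}).
\end{equation}

\subsection{Product coefficient identities}

The following observation is used in \cite[Lemma~4.3]{JZ} and
\cite[\S2.4]{CGQZ}.

\begin{lemma}\label{lem:product}
Let $\fm$ be an integral ideal in the narrow class $C$. If $N\fm<Q$, then
\[
c(\fm,fh)=c_C(0,f)c(\fm,h)+c_C(0,h)c(\fm,f).
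\]
For $\fm=(2)$ the same formula holds with the additional term
$c(\OF,f)c(\OF,h)$.
\end{lemma}

\begin{proof}
Write $\fm=\mu t_C^{-1}$ with $\mu\gg0$. If $\mu=x+y$ with $x,y\in t_C$ totally
positive, the inequality of arithmetic and geometric means gives
$N(\mu)\geq Q\sqrt{N(x)N(y)}\geq Q\,N(t_C)$. So $N\fm\geq Q$, and equality
requires $x=y$.
\end{proof}

\subsection{Three classical results}\label{sec:inputs}

Let $\pi_f$ be the unitary cuspidal representation generated by a cuspidal
eigenform $f$. All $L$-functions omit the archimedean factors.

\smallskip\noindent
\textbf{(A) Nonvanishing}
(\cite{JS76}, \cite[Theorem~5.3]{JS81}, \cite[Theorem~5.2]{Shahidi}).
Let $\pi$ be a unitary cuspidal representation of $\GL_2$ over $F$, and $\pi'$
one of $\GL_1$ or $\GL_2$, both unramified at every finite place. The
meromorphic function $L(s,\pi\times\pi')$ has no zero with
$\operatorname{Re}s\geq1$.

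\smallskip\noindent
\textbf{(B) Self-twists} (\cite[Proposition~6.5]{LL}).
Let $f$ be a normalized cuspidal eigenform of weight $\ell\geq2$ with
$f\otimes\xi=f$ and $\xi\neq1$. Then $\xi$ is the character of a quadratic
extension $K/F$, and $\pi_f$ is induced from a unitary Hecke character of $K$.
We use two consequences. First, $\pi_f$ is in the discrete series at each real
place, so no real place splits in $K$, and $\xi$ is totally odd. Second,
\begin{equation}\label{eq:cm}
|c(\fm,f)|\leq r(\fm)N(\fm)^{(\ell-1)/2},\qquad
r(\fm)=\sum_{\fr\mid\fm}\xi(\fr),
\end{equation}
because $r(\fm)$ counts the integral ideals of $K$ of relative norm $\fm$.

\smallskip\noindent
\textbf{(C) The field $\Q(\sqrt5)$}
(\cite{Gundlach}; see also \cite[\S1]{Bruinier}).
Here $h^+(F)=1$, so only even weights occur. The forms of even weight at most
ten are the polynomials in three algebraically independent forms of weights
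$2$, $6$ and $10$. Since $\dim S_k=\dim M_k-1$ and multiplication by $E_2$ is
injective,
\begin{equation}\label{eq:five}
S_2=S_4=0,\qquad \dim S_6=\dim S_8=1,\qquad
\dim S_k\geq2\quad(k\geq10\text{ even}).
\end{equation}

\section{Eisenstein products of equal weight}\label{sec:equal}

Let $k\geq2$, and suppose that $e_k(\chi_1)e_k(\chi_2)$ is an eigenform. Its
constant terms are all one, so
\begin{equation}\label{eq:equal}
e_k(\chi_1)e_k(\chi_2)=e_{2k}(\chi_1\chi_2).
\end{equation}
Put $\alpha_i=\alpha_k(\chi_i)$ for $i=1,2$, and
$\alpha_3=\alpha_{2k}(\chi_1\chi_2)$.

The relations \eqref{eq:alpha} below appear in \cite[\S5.1]{JZ} and
\cite[\S5.1]{CGQZ} when $(2)$ is inert. We show that they hold however $(2)$
splits. Part (a) is an Eisenstein analogue of \cite[Corollary~8.5]{CGQZ}.

\begin{lemma}\label{lem:relations}
If \eqref{eq:equal} holds, then
\begin{equation}\label{eq:alpha}
\alpha_3=\alpha_1+\alpha_2,\qquad
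\alpha_1\alpha_2=(Q^{2k-1}-Q^{k-1})\alpha_3.
\end{equation}
Moreover, every prime ideal $\fp$ satisfies
\begin{enumerate}
\item[(a)] $N(\fp)^2\geq Q$;
\item[(b)] $N\fp\geq Q$, provided that $\alpha_1/\alpha_2$ is real and
positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X_i(\fr)=\chi_i(\fr)N(\fr)^k$ and
$R=\alpha_3X_1X_2-\alpha_1X_1-\alpha_2X_2$.
By \eqref{eq:eisenstein} and Lemma~\ref{lem:product},
\[
\sum_{\fr\mid\fm}\frac{R(\fr)}{N\fr}=
\begin{cases}0,&N\fm<Q,\\ \alpha_1\alpha_2,&\fm=(2).\end{cases}
\]
Induction on the norm gives $R(\fm)=0$ for $N\fm<Q$, and then
$R((2))=Q\alpha_1\alpha_2$. Since $X_i((2))=Q^k$, the values of $R$ at $\OF$
and $(2)$ give \eqref{eq:alpha}.

Put $y_i=X_i(\fp)^{-1}$, so that $|y_i|<1$. If $N(\fp)^j<Q$, the equation
$R(\fp^j)=0$ becomes
\[
\alpha_1(1-y_2^j)=-\alpha_2(1-y_1^j).
\]
For $j=1$ this is incompatible with $\alpha_1/\alpha_2>0$, because both
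$1-y_i$ have positive real part. This proves (b). If it holds for $j=1$ and
$j=2$, division gives $y_1=y_2$. Then $\alpha_3=\alpha_1+\alpha_2=0$, which is
false. This proves (a).
\end{proof}

\begin{proposition}\label{prop:equal}
If \eqref{eq:equal} holds, then $F=\Q(\sqrt5)$ and $k=2$.
\end{proposition}

\begin{proof}
We first bound $D$. Insert \eqref{eq:functional} into the inequality
$|\alpha_1\alpha_2/\alpha_3|<Q^{2k-1}$ to get
\[
\sqrt D<\gamma_k^n
\left|\frac{L(k,\chi_1^{-1})L(k,\chi_2^{-1})}
{L(2k,\chi_1^{-1}\chi_2^{-1})}\right|,\qquad
\gamma_k=\frac{2^{2k-1}\Gamma(k)^2}{\Gamma(2k)}.
\]
Here $\gamma_2=4/3$ and $\gamma_{k+1}/\gamma_k=2k/(2k+1)<1$. The Euler factor
of the quotient at $\fp$ has the form
\[
\frac{1-xy}{(1-x)(1-y)}=1+\sum_{j\geq1}(x^j+y^j),\qquad |x|=|y|=N(\fp)^{-k}.
\]
Therefore
\begin{equation}\label{eq:bound}
\sqrt D<\gamma_k^n\prod_\fp\frac{N(\fp)^k+1}{N(\fp)^k-1}.
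\end{equation}
The right side is largest for $k=2$. For a rational prime $p$, put
\[
\Pi_p=\prod_{\fp\mid p}\frac{N(\fp)^2+1}{N(\fp)^2-1}
\leq\Bigl(\frac{p^2+1}{p^2-1}\Bigr)^n.
\]
As $\zeta(2)^2/\zeta(4)=5/2$, we have
$\prod_{p\geq5}\Pi_p\leq(\frac52\cdot\frac35\cdot\frac45)^n=(6/5)^n$. Thus
\begin{equation}\label{eq:bound23}
\sqrt D<(8/5)^n\,\Pi_2\Pi_3\leq2^n\,\Pi_2.
\end{equation}

Next we show that no prime ideal has norm $2$ or $3$. For $n\geq4$ this
follows from Lemma~\ref{lem:relations}(a). For $n\leq3$ it suffices, by
part (b), to prove $\alpha_1/\alpha_2>0$.

If $n=3$, part (a) excludes norm $2$, so $(2)$ is inert. Then
\eqref{eq:bound23} gives $\sqrt D<8\cdot\frac{65}{63}<9$. The Minkowski bound
$\frac29\sqrt D$ is below two, so the ordinary class group is trivial. Since
$\chi_1/\chi_2$ is totally even, $\chi_1=\chi_2$ and $\alpha_1=\alpha_2$.

If $n=2$, we use the positivity noted in \cite[Lemma~4.2]{CGQZ}. Galois
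conjugation inverts narrow classes, so $L(s,\chi_i^{-1})$ is real for $s>1$.
It has no zero there and tends to one, so it is positive. Also
$\chi_1(\fd)=\chi_2(\fd)$, because $\fd=(\sqrt D)$ is principal. Hence
\eqref{eq:functional} gives $\alpha_1/\alpha_2>0$.

So all primes above $2$ and $3$ have residue degree at least two. Then
$\Pi_2\Pi_3\leq(\frac{17}{15}\cdot\frac{41}{40})^{n/2}$, and
\[
D<\Bigl(\frac{64}{25}\cdot\frac{17}{15}\cdot\frac{41}{40}\Bigr)^n<3^n.
\]
This contradicts \eqref{eq:minkowski} for $n\geq4$: the number $(n^n/n!)^2$
exceeds $81$ at $n=4$, and grows by a factor $(1+1/n)^{2n}\geq4$ at each step.
For $n=3$, both $(2)$ and $(3)$ are inert, and \eqref{eq:bound23} gives
\[
\sqrt D<\frac{512}{125}\cdot\frac{65}{63}\cdot\frac{365}{364}<\frac92,
\]
again contradicting \eqref{eq:minkowski}. Hence $n=2$, $D<9$ and $(2)$ is
inert, so $D=5$.

Now $k$ is even. If $k\geq4$, then $\gamma_k<1$ and
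$\zeta(4)^2/\zeta(8)=7/6$, so \eqref{eq:bound} would give $\sqrt5<(7/6)^2$.
Thus $k=2$.
\end{proof}

The following consequence replaces all further discriminant estimates.

\begin{corollary}\label{cor:four}
If $F\neq\Q(\sqrt5)$, then $S_4(1)\neq0$.
\end{corollary}

\begin{proof}
The form $e_2(1)^2-e_4(1)\in M_4(1)$ is nonzero by
Proposition~\ref{prop:equal}, and its constant terms vanish. The constant
terms of the Eisenstein basis of $M_4(1)$ are nonzero multiples of distinct
characters, so they are linearly independent. Hence the form is cuspidal.
\end{proof}

\section{The Rankin--Selberg dimension criterion}\label{sec:rankin}

For cuspidal $h$, the next proposition is contained in
\cite[Theorem~8.3]{CGQZ} when $k=2$; see also \cite{Li}. For $h^+(F)=1$, the
other cases are in \cite{ZZ}. A single unfolding proves all of them.

\begin{proposition}\label{prop:rankin}
Let $k\geq2$, and let $h\in M_\ell(\eta)$ be a normalized eigenform that is
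either cuspidal, or Eisenstein with $\ell<k$. If $G=e_k(\chi)h$ is an
eigenform, then
\[
S_{k+\ell}(\chi\eta)\subseteq\mathbb C\,G.
\]
\end{proposition}

\begin{proof}
By orthogonality, it suffices to show that $\langle G,f\rangle\neq0$ for every
normalized eigenform $f\in S_{k+\ell}(\chi\eta)$.

Let $\A$ be the adele ring of $F$, with standard additive character $e_\A$.
Regard forms as functions on $\GL_2(F)\backslash\GL_2(\A)$, invariant under
the full-level maximal compact subgroup $U$ of the finite adelic group
\cite[\S2]{Shimura}. Let $\A_+^\times$ be the group of ideles $y$ with
$y_\infty\gg0$. For such $y$, a form $v$ of weight $m$ has the expansion
\[
v\begin{pmatrix}y&x\\0&1\end{pmatrix}
=|y|^{m/2}\Bigl(c_{[y\OF]}(0,v)+\sum_{0\ll\mu\in F}c(\mu y\OF,v)\,
e^{-2\pi\Tr(\mu y_\infty)}e_\A(\mu x)\Bigr),
\]
where coefficients at nonintegral ideals are zero.

Let $P$ be the upper triangular subgroup, $Z$ the center, and $j$ the product
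of the usual automorphy factors. For $\kappa\in U\cdot\mathrm{SO}(2)^n$ put
\[
\varphi_s\left(\begin{pmatrix}a&b\\0&d\end{pmatrix}\kappa\right)
=\chi(d)\,|a/d|^s\,j(\kappa_\infty,(i,\dots,i))^{-k},\qquad
\mathcal E(g,s)=\sum_{\gamma\in P(F)\backslash\GL_2(F)}\varphi_s(\gamma g).
\]
We recall the standard properties of this series
(\cite[\S3]{Shimura}, \cite{Garrett}, \cite[\S3.7]{Bump}). It converges
absolutely for $\operatorname{Re}s>1$ and continues meromorphically. Away from
its poles it has moderate growth in $g$, locally uniformly in $s$. It is
regular at $s=k/2$, and its value there is a holomorphic eigenform in
$M_k(\chi)$ with all constant terms one, hence is $e_k(\chi)$. For $k=2$ this
is Hecke's summation, and uses $n\geq2$: the other part of the constant term
carries the factor $L(2s-1,\chi^{-1})\Gamma(s-1)^{-n}$, which then vanishes at
$s=1$.

Since $f$ is rapidly decreasing,
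\[
I(s)=\int_{Z(\A)\GL_2(F)\backslash\GL_2(\A)}
\mathcal E(g,s)h(g)\overline{f(g)}\,dg
\]
is meromorphic, and is regular at $k/2$ with value $\langle G,f\rangle$. For
large $\operatorname{Re}s$, unfold the sum and use the Iwasawa decomposition,
with measure $|y|^{-1}dx\,d^\times y\,d\kappa$. The integrand does not depend
on $\kappa$. Integration over $x\in F\backslash\A$ leaves the diagonal terms
$\mu\gg0$, and their sum unfolds the integral over the idele classes to
$\A_+^\times$. With $w=s+\ell+k/2-1$, we obtain, up to positive constants,
\begin{align*}
I(s)&=\int_{\A_+^\times}c(y\OF,h)\overline{c(y\OF,f)}\,
e^{-4\pi\Tr y_\infty}|y|^w\,d^\times y\\
&=\Bigl(\frac{\Gamma(w)}{(4\pi)^w}\Bigr)^n
\sum_\fm\frac{c(\fm,h)\overline{c(\fm,f)}}{N(\fm)^w}.
\end{align*}

For a prime $\fp$ of norm $q$, let $a_1,a_2$ be the roots of
$X^2-q^{(1-\ell)/2}c(\fp,h)X+\eta(\fp)$, and let $b_1,b_2$ be the Satake
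parameters of the contragredient $\widetilde\pi_f$. Then
$a_1a_2b_1b_2=\chi(\fp)^{-1}$. By the Hecke recursion and Rankin's identity,
the last sum has Euler factor
$(1-\chi(\fp)^{-1}q^{-2s})\prod_{i,j}(1-a_ib_jq^{-s})^{-1}$. It therefore
equals $\Lambda(s)/L(2s,\chi^{-1})$, where
\[
\Lambda(s)=
\begin{cases}
L(s,\widetilde\pi_f\times\pi_h),&h\text{ cuspidal},\\[2pt]
L(s+\frac{\ell-1}2,\widetilde\pi_f\times\phi)\,
L(s-\frac{\ell-1}2,\widetilde\pi_f\times\psi),&h=E_\ell(\phi,\psi).
\end{cases}
\]
At $s=k/2$ every argument is at least one, so $\Lambda$ has no zero there by
(A). The gamma factor and $L(k,\chi^{-1})$ are finite and nonzero. Hence
$I(k/2)\neq0$.
\end{proof}

\section{The remaining Eisenstein products}\label{sec:other}

\subsection{Distinct weights}

\begin{proposition}\label{prop:distinct}
A product of Eisenstein eigenforms of weights $k>\ell\geq2$ is not an
eigenform.
\end{proposition}

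\begin{proof}
Suppose that it is, and let $\omega$ be its central character. The product is
not cuspidal, so Proposition~\ref{prop:rankin} gives $S_{k+\ell}(\omega)=0$,
where $k+\ell\geq5$. For $F=\Q(\sqrt5)$ this contradicts \eqref{eq:five}.
Otherwise Corollary~\ref{cor:four} provides an eigenform $f\in S_4(1)$, and
$f\cdot E_{k+\ell-4}(1,\omega)$ is a nonzero element of $S_{k+\ell}(\omega)$.
\end{proof}

\subsection{A factor of weight one}

Here we repeat the short argument of \cite[Proposition~6.1]{CGQZ}.

\begin{proposition}\label{prop:weightone}
For $k\geq1$, the product $E_1(1,\chi_1)E_k(1,\chi_2)$ is not an eigenform.
\end{proposition}

\begin{proof}
As a function of the narrow class, the constant term of an eigenform of weight
at least two is a multiple, possibly zero, of one character. We show that the
constant term of the product involves at least two characters.

For a factor $E_1(1,\chi_i)$, put $A_i=L(0,\chi_i)$ and
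$B_i=L(0,\chi_i^{-1})$. If $k\geq2$, the constant term is a nonzero multiple
of $A_1+B_1\chi_1$, and $\chi_1\neq1$. If $k=1$, it is a nonzero multiple of
\[
(A_1A_2+B_1B_2\chi_1\chi_2)+(B_1A_2\chi_1+A_1B_2\chi_2).
\]
The characters in the first bracket are totally even, and those in the second
are totally odd. Cancellation in the first would require
$\chi_2=\chi_1^{-1}$, but then it equals $2A_1B_1$. Cancellation in the second
would require $\chi_2=\chi_1$, but then it equals $2A_1B_1\chi_1$. So both
brackets are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ee}]
Propositions~\ref{prop:equal}, \ref{prop:distinct} and~\ref{prop:weightone}
leave only $E_2^2$ over $\Q(\sqrt5)$. There $\dim M_4=1$, so \eqref{eq:equal}
does hold. By \eqref{eq:alpha}, $\alpha_3=2\alpha_1$ and
$\alpha_1^2=60\alpha_3$. Thus $e_2(1)=120E_2$ and $e_4(1)=240E_4$, which gives
$E_4=60E_2^2$.
\end{proof}

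\section{Eisenstein--cuspidal products}\label{sec:ec}

Let $k\geq2$, and let $h\in S_\ell(\eta)$ be a normalized eigenform with
$\ell\geq1$. Put $G=e_k(\chi)h$. By Lemma~\ref{lem:product}, $c(\OF,G)=1$.

\subsection{Reduction to narrow class number at most two}

Self-twists and powers of $h$ are used in a related way in
\cite[Theorem~8.12 and Lemma~8.18]{CGQZ}. The additional step here is to vary
the Eisenstein factor.

\begin{lemma}\label{lem:reduction}
Suppose that $G$ is an eigenform. Then:
\begin{enumerate}
\item[(a)] $h$ vanishes on every nonprincipal component;
\item[(b)] $h^+(F)\leq2$, and any nontrivial character is totally odd;
\item[(c)] $S_{k+\ell}=\mathbb C\,G$ and $\ell>k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:rankin} gives $S_{k+\ell}(\chi\eta)=\mathbb C\,G$. For
any character $\xi$, the form $e'=e_k(\chi\xi^{-2})\otimes\xi$ lies in
$M_k(\chi)$ and has constant terms $\xi(C)$. So $e'h$ lies in
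$S_{k+\ell}(\chi\eta)$ and has coefficient one at $\OF$. It follows that
\[
(e'-e_k(\chi))\,h=0.
\]
If $h_C\neq0$, the first factor vanishes on the component $C$, and its
constant term gives $\xi(C)=1$. As $\xi$ is arbitrary, $C=1$. This proves (a).

Consequently $G\otimes\xi=G$ for all $\xi$. By (B), every nontrivial character
is totally odd. A quotient of two such characters is totally even, hence
trivial. This proves (b).

There is now at most one character of each parity, so
$S_{k+\ell}=S_{k+\ell}(\chi\eta)=\mathbb C\,G$. If $\ell\leq k$, this space
contains $h^2E_{k-\ell}(1,\chi\eta^{-1})$, where the last factor is omitted
when $\ell=k$. This form is nonzero, but its coefficient at $\OF$ vanishes by
Lemma~\ref{lem:product}. So it is not a multiple of $G$, and (c) follows.
\end{proof}

\subsection{Narrow class number one}

Suppose that $h^+(F)=1$. Then $\OF$ is a principal ideal domain, its units have
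all signatures, and its totally positive units are squares. Only even weights
occur. Conjugation by a diagonal matrix identifies $M_k$ with the space of
forms of weight $k$ for $\SL_2(\OF)$.

The next proof uses the classical expression of Hecke $L$-values through
values of Eisenstein series at CM points (Damerell's formula; compare
\cite{Katz}). We derive the case we need.

\begin{lemma}\label{lem:elliptic}
If $h^+(F)=1$, then $\dim S_6>\dim S_4$.
\end{lemma}

\begin{proof}
We find a point $z\in\mathfrak H^n$ at which $E_2$ vanishes and the weight-six
form
\[
\mathcal G(z)=\sum_{(c,d)\in(\OF^2\smallsetminus\{0\})/\OF^\times}
N(cz+d)^{-6}
\]
does not. Then $E_2M_4\subsetneq M_6$. This suffices, since the Eisenstein
spaces have dimension one.

Let $K=F(\sqrt{-3})$, which is unramified over $F$ at the finite primes not
above $3$. If $K$ contained a root of unity of order $4$ or of prime order at
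least $5$, that root would generate $K$ over $F$. Then $K/F$ would also be
unramified above $3$, contrary to $h^+(F)=1$. So the roots of unity of $K$ are
generated by $-1$ and an element $\zeta$ of order $3m$, where $m\geq1$ is a
power of $3$. For $u\in\mathcal O_K^\times$ we have $u\bar u=v^2$ with
$v\in\OF^\times$, and $u/v$ is a root of unity by Kronecker's theorem. Thus
$\mathcal O_K^\times=\langle\zeta\rangle\OF^\times$.

We next choose embeddings $\sigma_1,\dots,\sigma_n$ of $K$, one above each real
place of $F$, such that $\Phi(x)=\prod_i\sigma_i(x)$ sends $\zeta$ to a
primitive cube root of unity. Start with the embeddings that send $\zeta^m$ to
$\rho=e^{2\pi i/3}$. The $\sigma_i(\zeta)$ run $n/m$ times through the roots of
$X^m-\rho$, whose product is $\rho$. So $\Phi(\zeta)=\rho^{n/m}$. If
$3\mid n/m$, replace one embedding for each of these $m$ roots by its complex
conjugate. Then $\Phi(\zeta)=\rho^{n/m-2}=\rho$.

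It follows that $\Phi(u)^6=1$ for every unit $u$. Hence
$\lambda((x))=(|\Phi(x)|/\Phi(x))^6$ defines a unitary character of the
principal fractional ideals of $K$. Extend it to a unitary character of all
fractional ideals. The series $\sum_{\mathfrak B}\lambda(\mathfrak B)
N(\mathfrak B)^{-3}$ over integral ideals has an absolutely convergent Euler
product, so it is nonzero. Therefore the partial sum over some ideal class
$[\mathfrak A]^{-1}$ is nonzero. Since $|\Phi(x)|^2=N_{K/\Q}(x)$, this says
\begin{equation}\label{eq:partial}
\sum_{x\in(\mathfrak A\smallsetminus\{0\})/\mathcal O_K^\times}
\Phi(x)^{-6}\neq0.
\end{equation}

Write $\mathfrak A=\OF\omega_1\oplus\OF\omega_2$. After multiplying $\omega_1$
by a unit of $F$ of suitable signature, the point
$z=(\sigma_i(\omega_1/\omega_2))_i$ lies in $\mathfrak H^n$. We have
$N(cz+d)=\Phi(c\omega_1+d\omega_2)/\Phi(\omega_2)$. So $\mathcal G(z)$ is
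$[\mathcal O_K^\times:\OF^\times]\Phi(\omega_2)^6$ times the sum
\eqref{eq:partial}, and is nonzero.

Finally, write $\zeta\omega_1=a\omega_1+b\omega_2$ and
$\zeta\omega_2=c\omega_1+d\omega_2$. The matrix with entries $a,b,c,d\in\OF$
has determinant $\zeta\bar\zeta=1$, fixes $z$, and satisfies
$N(cz+d)=\Phi(\zeta)$. Thus $E_2(z)=\Phi(\zeta)^2E_2(z)$, and $E_2(z)=0$.
\end{proof}

\begin{proposition}\label{prop:classone}
If $h^+(F)=1$ and $G$ is an eigenform, then $F=\Q(\sqrt5)$ and
$(k,\ell)=(2,6)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reduction}(c), $\dim S_{k+\ell}=1$ and $k+\ell\geq6$.
Multiplication by a power of $E_2$ embeds $S_6$ in $S_{k+\ell}$, so
$\dim S_6\leq1$. Lemma~\ref{lem:elliptic} gives $S_4=0$, and
Corollary~\ref{cor:four} gives $F=\Q(\sqrt5)$. Now \eqref{eq:five} forces
$\ell\geq6$ and $k+\ell\leq8$.
\end{proof}

\subsection{Narrow class number two}

Let $u$ and $v$ be classical forms of weights $k_1$ and $k_2$ on the principal
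component, with Fourier coefficients $u_\mu$ and $v_\nu$. Their first
Rankin--Cohen bracket \cite{CKR} is
\[
[u,v]=\sum_{\mu,\nu}N(k_1\nu-k_2\mu)\,u_\mu v_\nu\,
e^{2\pi i\Tr((\mu+\nu)z)},
\]
where zero exponents are included. It is obtained by applying the usual first
bracket in each variable, so it commutes with the slash action of
$\GL_2^+(\mathbb R)^n$. It has no constant term at any cusp, and is thus a cusp
form of weight $k_1+k_2+2$. We extend it by zero to the other components.

\begin{proposition}\label{prop:classtwo}
If $h^+(F)=2$, then $G$ is not an eigenform.
\end{proposition}

\begin{proof}
Suppose that it is. By Lemma~\ref{lem:reduction}, the nontrivial character
$\varepsilon$ is totally odd, $n$ is even, $h\otimes\varepsilon=h$, and
$\ell\geq3$. Let $K/F$ be the quadratic extension attached to $\varepsilon$.
Both $\zeta_K$ and $\zeta_F$ have negative leading coefficient at $s=0$, by the
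class number formula. Hence $L(0,\varepsilon)>0$. Put
\[
\beta=\frac{2^{n-1}}{L(0,\varepsilon)}>0,\qquad
r=\sum_{\fr\mid(2)}\varepsilon(\fr)\geq0,\qquad
\theta=\beta E_1(1,\varepsilon),\qquad a=c((2),h).
\]
On the principal component, the coefficients of $\theta$ at the exponents
$0,1,2$ are $1,\beta,\beta r$, by \eqref{eq:eisenstein}. Those of $h$ are
$0,1,a$. By the proof of Lemma~\ref{lem:product}, the only way to split $1$ or
$2$ into two totally positive integers is $2=1+1$. Since $n$ is even, the
coefficients of $[\theta,\theta]$ are therefore $0,\,2\beta,\,2Q\beta r$. In the
same way we find the coefficients of three cusp forms of weight $\ell+2$:
\[
\begin{array}{lcl}
\toprule
\text{Form}&\text{Exponent }1&\text{Exponent }2\\
\midrule
\theta^2h&1&a+2\beta\\
(2\beta)^{-1}\theta^{\ell-2}[\theta,\theta]&1&Qr+(\ell-2)\beta\\
{[\theta,h]}&1&Qa+(\ell-1)^n\beta\\
\bottomrule
\end{array}
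\]
Multiplied by $\theta^{k-2}$, each form lies in $S_{k+\ell}=\mathbb C\,G$, and
so equals $G$. The entries of the last column are therefore equal:
\[
a=Qr+(\ell-4)\beta,\qquad (Q-1)a=\bigl(2-(\ell-1)^n\bigr)\beta.
\]
The second equation gives $a<0$, so the first forces $\ell=3$. Eliminating
$\beta$ now gives $a=-(Q-2)Qr$. Thus $r>0$ and $|a|\geq2Qr$. But \eqref{eq:cm}
gives $|a|\leq Qr$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ec}]
Lemma~\ref{lem:reduction}(b) and Propositions~\ref{prop:classone}
and~\ref{prop:classtwo} leave only $(k,\ell)=(2,6)$ over $\Q(\sqrt5)$. There
$S_6$ and $S_8$ have dimension one. The form $e_2(1)h_6=120E_2\cdot h_6$ lies
in $S_8$ and has coefficient one at $\OF$, so it equals $h_8$.
\end{proof}

\section{The weight-one identity}\label{sec:one}

Let $F=\Q(\sqrt3)$. Its ordinary class number is one, all its units have norm
one, and $\varepsilon$ is totally odd. So $S_4=S_4(1)$ and
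$S_5=S_5(\varepsilon)$. In terms of quadratic Dirichlet characters,
\[
\zeta_F(-1)=\zeta(-1)L(-1,\chi_{12})=\tfrac16,\qquad
L(0,\varepsilon)=L(0,\chi_{-4})L(0,\chi_{-3})=\tfrac16.
\]

We compute the two dimensions on the totally definite quaternion algebra
$B=(-1,-1)_F$. It has no finite ramification, because $F$ has two real places
and only one prime above $2$. For each right ideal class $I$ of a maximal
order, let $\Gamma_I$ be the unit group of its left order modulo $\OF^\times$.
This is a finite rotation group. Eichler's mass formula
\cite[Main Theorem~26.1.5]{Voight} and the Jacquet--Langlands correspondence
\cite[\S7]{DV} give
\begin{equation}\label{eq:jl}
\sum_I\frac1{|\Gamma_I|}=\frac{\zeta_F(-1)}2=\frac1{12},\qquad
\dim S_k=\sum_I\dim W_k^{\Gamma_I}\quad(k\geq3),
\end{equation}
where $W_k$ is the tensor product of $\operatorname{Sym}^{k-2}\mathbb C^2$ over
the two real places. The groups $\Gamma_I$ are known (see \cite{LXY}), and we
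recover them in the proof.

\begin{lemma}\label{lem:three}
For $F=\Q(\sqrt3)$, we have $\dim S_4=2$ and $\dim S_5=1$.
\end{lemma}

\begin{proof}
Let a unit of reduced trace $t$ and reduced norm $\nu$ have order $m$ in
$\Gamma_I$. Then $t^2/\nu=2+\xi+\xi^{-1}$ for a primitive $m$-th root of unity
$\xi$. This lies in $F$, so $m\in\{1,2,3,4,6,12\}$. The classification of finite
rotation groups gives $|\Gamma_I|\leq24$. By \eqref{eq:jl} there are at most
two classes.

Let $1,i,j,ij$ be the standard basis of $B$. The element $(1+i)/(1+\sqrt3)$
normalizes the Hurwitz units and has square $(2-\sqrt3)i$. Together with them
it generates an octahedral group modulo $\OF^\times$. The elements $j$ and
$1+(\sqrt3+i)/2$, the latter with $t=\nu=2+\sqrt3$, generate a dihedral group
of order $24$ modulo $\OF^\times$. Each group spans an order, and every maximal
order is conjugate to the left order of some $I$. So these are exactly the two
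groups $\Gamma_I$.

The characters of $W_4$ and $W_5$ are $N(t^2-\nu)$ and $N(t)N(t^2-2\nu)$. The
value of $t^2/\nu$ determines $t$ up to a unit, and hence determines $N(t)$. We
obtain the following table.
\[
\begin{array}{lrrrrrc}
\toprule
\text{Order }m&1&2&3&4&6&12\\
\midrule
t^2/\nu&4&0&1&2&3&2\pm\sqrt3\\
N(t)&4&0&1&-2&-3&1\\
\text{Character of }W_4&9&1&0&1&4&-2\\
\text{Character of }W_5&16&0&1&0&-3&-3\\
\text{Octahedral elements}&1&9&8&6&0&0\\
\text{Dihedral elements}&1&13&2&2&2&4\\
\bottomrule
\end{array}
\]
Averaging over the two groups gives $\dim S_4=1+1$ and $\dim S_5=1+0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The dimensions are given by Lemma~\ref{lem:three}. By \eqref{eq:eisenstein},
$E_1(1,\varepsilon)$ has constant term $1/12$ on the principal component. For
either $h_4$, the form $12E_1(1,\varepsilon)\cdot h_4\in S_5(\varepsilon)$
thus has coefficient one at $\OF$, and so equals $h_5$.
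\end{proof}

\end{document}
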